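\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Os}{O^{*}}
\newcommand{\e}{\mathbf e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\polyloglog}{polyloglog}

\title{Deterministic Sparse Nonnegative Convolution\\in Nearly FFT Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fast Fourier Transform (FFT) computes the convolution $A\star B$ of two length-$n$ vectors deterministically in time $O(n\log n)$. If $A$ and $B$ are nonnegative and $A\star B$ has only $k$ nonzero entries, then time $O(k\log k)$ suffices, but every known algorithm of this speed is randomized. The best deterministic bound, due to Bringmann, Fischer and Nakos, is $O(k\log^5(n\Delta)\polyloglog(n\Delta))$, where $\Delta$ is the largest input entry.

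We close this gap up to doubly logarithmic factors when $n$ and $\Delta$ are polynomial in $k$. In general, we give a deterministic algorithm with running time
\[
O\big(k\log n\cdot\polyloglog(n\Delta)+\polylog(n\Delta)\big).
\]
It needs no advance knowledge of $k$ or of the support of the output.

There are three ingredients. The first is a recursion on bit positions which finds the support by examining $O(k\log\log n)$ residue classes, rather than $k\log n$. The second is a way to subtract known entries from a convolution under a hash function that is only almost additive. The third is a deterministic near-linear-time construction of a multiply-shift hash function that has, up to a constant factor, as few collisions on a given set as a random function.
\end{abstract}

\section{Introduction}\label{sec:intro}

The convolution of $A,B\in\Z^n$ is the vector with entries $(A\star B)_z=\sum_{x+y=z}A_xB_y$. In algorithm design the entries usually count something, so they are nonnegative. An important special case is the computation of a sumset $X+Y$, which is the support of the convolution of two indicator vectors. Such convolutions appear in algorithms for pattern matching~\cite{CH02}, structured 3SUM~\cite{CL15} and Subset Sum~\cite{BN21,JM26}. There the vectors are often sparse, and the right measure of size is the number $k$ of nonzero entries of $A\star B$. We write $\Delta$ for the largest absolute value of an input entry.

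\paragraph{Randomized Algorithms.}
Cole and Hariharan~\cite{CH02} solved sparse nonnegative convolution in expected time $O(k\log^2n)$. Bringmann, Fischer and Nakos~\cite{BFN21} reached $O(k\log k+\polylog(n\Delta))$ by a Monte Carlo reduction to the dense problem. Jin and Xu~\cite{JX24} obtained a Las Vegas algorithm in time $O(k\log k)$, and Vaughn~\cite{Vau26} gave a simpler one. With random bits, a sparse instance is thus no more expensive than an FFT of the same size.

\paragraph{Deterministic Algorithms.}
The FFT itself uses no random bits, yet deterministic sparse algorithms are much slower. Chan and Lewenstein~\cite{CL15} achieved time $k\cdot2^{O(\sqrt{\log k\log\log n})}$ given a small superset of the output support, and Bringmann and Nakos~\cite{BN21} removed the need for this superset. Bringmann, Fischer and Nakos~\cite{BFN22} then gave the first near-linear bound,
\[
O\big(k\log^5(n\Delta)\polyloglog(n\Delta)\big).
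\]
They asked whether the number of logarithmic factors, or the dependence on $n$ and $\Delta$, can be reduced. Their earlier paper asks whether the sparse and dense problems are even equivalent for deterministic algorithms~\cite[Question~7]{BFN21}. To our knowledge the bound above has not been improved. We study the following question.
\begin{center}
\emph{Is randomness needed to convolve sparse nonnegative vectors at the speed of the FFT?}
\end{center}

\subsection{Results}

We use the Word RAM with words of $\Omega(\log(n\Delta))$ bits and constant-time arithmetic. Vectors are given as lists of their nonzero entries. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given $A,B\in\{0,\dots,\Delta\}^n$, computes $A\star B$ in time
\[
O\big(k\log n\cdot\polyloglog(n\Delta)+\polylog(n\Delta)\big),\qquad\text{where }k=\norm{A\star B}_0 .
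\]
\end{theorem}

This removes four of the five logarithmic factors of~\cite{BFN22}, and the remaining one does not depend on $\Delta$. For $n,\Delta\le\poly(k)$ the running time is $O(k\log k\polyloglog k)$. In this regime it matches the bounds of~\cite{BFN21,JX24}, and the cost of one FFT of length $k$, up to doubly logarithmic factors.

For vectors with negative entries we obtain the same bound in terms of the number of positions that could be nonzero before cancellations.

\begin{corollary}\label{cor:general}
For $A,B\in\{-\Delta,\dots,\Delta\}^n$, the convolution $A\star B$ can be computed deterministically in the time of Theorem~\ref{thm:main}, with $k=|\supp(A)+\supp(B)|$.
\end{corollary}

A recurring obstacle to derandomizing additive problems is the choice of a hash function that respects addition~\cite{CL15,FKP24,JX24}. We show that for multiply-shift hashing~\cite{DHKP97} this choice takes near-linear time and loses only a constant factor. Let $\langle\alpha\rangle$ be the distance from $\alpha$ to the nearest integer.

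\begin{theorem}[Deterministic Multiply-Shift Hashing]\label{thm:hash}
Let $U$ and $m$ be powers of two and let $X\subseteq\{0,\dots,U-1\}$. In deterministic time $O(|X|\log U(\log\log U)^2+\polylog U)$ one can find an odd integer $\sigma$ such that at most $8|X|^2/m$ ordered pairs of distinct $x,y\in X$ satisfy
\[
\Big\langle\frac{\sigma(x-y)}U\Big\rangle<\frac1m .
\]
\end{theorem}

In particular, $h(x)=\lfloor m(\sigma x\bmod U)/U\rfloor$ has $O(|X|^2/m)$ collisions on $X$. Raman~\cite{Ram96} derandomized this family in time quadratic in $|X|$. Earlier near-linear constructions include perfect hash functions that are not additive~\cite{AN96} and multiplicative functions with a polynomially large range~\cite{Ruz09}.

\subsection{Discussion and Open Problems}

Theorem~\ref{thm:main} does not prove the strict asymptotic equivalence asked for in~\cite{BFN21}. First, doubly logarithmic factors remain, and we have not tried to optimize their number. Second, a recent preprint multiplies integers in time $o(n\log n)$~\cite{OAI26}, so the FFT should not be regarded as optimal for the dense problem. Our algorithm would not profit from a faster dense routine, since it reads its input about $\log n$ times. Section~\ref{sec:barrier} shows that nearly this many passes are necessary for deterministic hashing schemes that treat $A\star B$ as an arbitrary nonnegative real vector. We leave three questions.
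\begin{enumerate}
\item Can the doubly logarithmic factors be removed, and can $\log n$ be replaced by $\log k$?
\item Can the structure of sumsets, or bit packing, be used to avoid the $\log n$ passes?
\item Is there a deterministic algorithm for general convolution that is near-linear in the input size and the output size \emph{after} cancellations, when no bound on the latter is given?
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:tools} collects arithmetic tools. Section~\ref{sec:query} computes a convolution on a known support, and Section~\ref{sec:support} finds the support and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:hash} is proved in Section~\ref{sec:hash}, and the lower bound on passes in Section~\ref{sec:barrier}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{0,\dots,n-1\}$ and $\e(\alpha)=\exp(2\pi\sqrt{-1}\,\alpha)$. Logarithms are binary. For a vector $V$, the vector $V\bmod M$ is indexed by $\Z_M$ and has entries $\sum_{x\equiv y\ (\mathrm{mod}\ M)}V_x$. For a set $S$, we write $S\bmod M$ for its set of residues, and $V|_S$ for $V$ with all entries outside $S$ set to zero.

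A \emph{list} is a sequence of pairs (position, weight), in which positions may repeat. It represents the vector obtained by adding the weights at each position. For a list, vector or polynomial, $\norm\cdot_1$ is the sum of the absolute values of its weights, entries or coefficients.

We assume $n\ge2$ and $A,B\ne0$. Nonnegativity then gives $\norm A_0,\norm B_0\le k$. Throughout, $L$ is the least power of two with $L\ge\max\{256,\log(2n\Delta)\}$, and
\[
\ell=\lceil\log(2n)\rceil\le L,\qquad W=\log L\ge8,\qquad\lambda=64W^3L .
\]
Thus $\norm A_1,\norm B_1\le2^L$. The notation $\Os(\cdot)$ hides factors $(\log L)^{O(1)}$. Real and complex numbers are stored in fixed point with $\Os(L)$ bits, so that one arithmetic operation takes time $\Os(1)$ by the schoolbook methods. Constants that depend only on $L$, such as bit masks, factorials and approximations of $\e(2^{-i})$ for $i\le L$, are computed once in time $L^{O(1)}$.

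\section{Technical Overview}\label{sec:overview}

\subsection{Previous Techniques}

Let $F=A\star B$. The algorithm of~\cite{BFN22} is built on a \emph{set query}, which computes $F$ from a superset of its support. The superset comes from the scaling trick of~\cite{BN21}. In essence, once $F\bmod2^j$ is known, each nonzero residue class gives two candidates modulo $2^{j+1}$. This requires $\log n$ set queries of size up to $k$. Each is answered by solving Vandermonde systems of that size over several finite fields.

Even if a set query cost a single FFT, this scheme would take time $k\log k\log n$. We therefore need both a cheaper set query and a different way of using it.

\subsection{Our Approach}

\paragraph{Step 1: Halving the Range of Bits.}
Arrange $\supp(F)$ in a binary trie, least significant bit first. The scaling trick visits all nodes of this trie, of which there can be $k\log n$. Only $k-1$ of them branch, and we want to pay for those alone.

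Suppose we know the nonempty classes modulo $2^i$ and want those modulo $2^j$. Since $F$ is nonnegative, a class contains a single residue modulo $2^j$ exactly when
\[
\Big|\sum_xF_x\,\e(x/2^j)\Big|=\sum_xF_x ,
\]
where $x$ ranges over the class. In that case the argument of the left sum reveals the residue. This is a cyclic version of the variance test of~\cite{BFN22}, combined with location by phase as in sparse Fourier transforms~\cite{HIKP12}.

We subtract all classes that pass the test and recurse on the two halves of the bit range $[i,j]$, in the spirit of van Emde Boas~\cite{vEB77} and Kirkpatrick and Reisch~\cite{KR84}. Every surviving class branches within this range, and every branching node belongs to just one half. Hence each of the $O(\log\log n)$ recursion levels examines $O(k)$ classes in total.

\paragraph{Step 2: Set Queries with Cancellations.}
The recursion makes $O(\log n)$ set queries to vectors $A\star B-C$, where $C$ holds the subtracted entries. The support $Y$ of such a vector is typically much smaller than $k$. We can afford time $\Os(\log n)$ per element of $Y$, but only $\Os(1)$ per entry of $A$, $B$ and $C$.

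As in~\cite{BFN21}, we hash into buckets of polylogarithmic size and solve a small Vandermonde system for each. The difficulty, also identified in~\cite{BFN21}, is that linear hashing is additive only up to a carry. An entry of $A\star B$ is split between two buckets in unknown proportions, so we do not know how to subtract $C$.

We avoid rounding the hash value. Position $x$ is mapped to a point $\theta(x)$ on a circle, and $\theta$ is exactly additive. For each unit cell of the circle we store $\Os(L)$ moments of the offsets of its points, as in Taylor-based nonuniform FFTs~\cite{AD96}. From these moments we evaluate a polynomial test function around each cell. Near the cell, the value does not depend on how an entry was split, so cancellations are exact. Far from the cell, the test function is exponentially small.

\paragraph{Step 3: Choosing the Hash Function.}
We fix the bits of $\sigma$ one at a time by conditional expectations, as Raman~\cite{Ram96} does. The conditional collision probability of a pair $x,y$ depends on the lowest bit in which they differ, and on whether $\sigma x$ and $\sigma y$ are close modulo a corresponding power of two. Interleaving the bits of $x$ with those of $\sigma x$ turns both conditions into one condition on the longest common prefix of two strings. A few sorts then account for all pairs at all scales. This evaluates the conditional expectation only approximately, and we absorb the error by shrinking the collision threshold slightly at each step.

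\section{Tools}\label{sec:tools}

We use two published results. Han~\cite{Han04} sorts $N$ word-size integers deterministically in time $O(N\log\log N)$. Cantor and Kaltofen~\cite{CK91} multiply degree-$d$ polynomials over any ring with $O(d\log d\log\log d)$ ring operations. We apply the latter over $\Z_{2^b}$ for a sufficiently large $b=\Os(L)$. It follows that fixed-point polynomials of degree $d\le2^{O(L)}$ can be multiplied exactly in time $\Os(d\log d)$. Bivariate products reduce to this case by Kronecker substitution.

\subsection{Precision}

Consider a computation on complex polynomials, arranged in $d$ layers, and let $G\ge1$. Each gate multiplies two earlier values, adds at most $G$ earlier values, or applies a linear map of $\ell_1$ operator norm at most $G$. Examples of such maps are truncation, reversal and rescaling of coefficients.

\begin{lemma}[Rounding]\label{lem:round}
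Suppose that all exact values in the computation have norm at most $G$. If every input and every gate introduces an error of norm at most $\eta\le(4G)^{-d}$, then every output has error at most $(4G)^d\eta$.
\end{lemma}
\begin{proof}
Suppose that the errors so far are at most $\varepsilon$, where $\eta\le\varepsilon\le1$. Since $\norm\cdot_1$ is submultiplicative, a product has error at most $2G\varepsilon+\varepsilon^2+\eta\le4G\varepsilon$. The other gates have error at most $G\varepsilon+\eta$. The claim follows by induction on the layers.
\end{proof}

Call the computation \emph{tame} if $d=\Os(1)$, $G=2^{\Os(L)}$, and every polynomial has $2^{O(L)}$ coefficients. By Lemma~\ref{lem:round}, a tame computation reaches any prescribed accuracy $2^{-\Os(L)}$ with numbers of $\Os(L)$ bits. We therefore describe tame computations as if they were exact.

\subsection{Power Sums}

The next lemma is the usual fast product with a transposed Vandermonde matrix (see~\cite{KL88,BLS03}), scaled to be tame.

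\begin{lemma}[Bulk Power Sums]\label{lem:power}
Let $1\le s\le\Os(L)$ and $N\le2^{O(L)}$. Given weights $|c_i|\le2^{O(L)}$ and reals $|t_i|\le L$ for $i\in[N]$, the sums $\sum_ic_it_i^r$ for $0\le r\le s$ can be obtained by a tame computation in time $\Os(N+s)$.
\end{lemma}
\begin{proof}
Split the input into $\lceil N/s\rceil$ groups of at most $s$ terms. It suffices to handle one group in time $\Os(s)$. Put $u_i=t_i/(4sL)$. The $r$-th sum is $(4sL)^r$ times the coefficient of $X^r$ in
\[
\sum_i\frac{c_i}{1-u_iX}=\frac{P(X)}{Q(X)},\qquad Q(X)=\prod_i(1-u_iX).
\]
We compute $P$ and $Q$ by adding the fractions along a balanced binary tree. Let $E=1-Q$. It has no constant term, so
\[
Q^{-1}\equiv\prod_{h=0}^{\lfloor\log s\rfloor}\big(1+E^{2^h}\big)\pmod{X^{s+1}}.
\]
All of this takes $O(\log s)$ layers and time $\Os(s)$. Moreover $\norm E_1\le(1+\frac1{4s})^s-1<\frac12$. Hence all denominators, powers of $E$ and partial products have norm $O(1)$, and all numerators have norm $O(\sum_i|c_i|)$. The final rescaling has norm $(4sL)^s=2^{\Os(L)}$.
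\end{proof}

\section{Set Queries with Cancellations}\label{sec:query}

In this section we prove the following lemma. Its running time has no logarithmic factor on the input size $N$. We allow complex weights and a little noise outside $Y$, because Section~\ref{sec:support} uses rounded roots of unity.

\begin{lemma}[Set Query]\label{lem:query}
Let $0\le j\le\ell$ and $Y\subseteq\Z_{2^j}$. Let $A,B,C$ be lists over $\Z_{2^j}$ with complex weights, with $N\le2^{O(L)}$ entries in total, and with $\norm A_1,\norm B_1,\norm C_1\le2^{3L}$. Let $R=A\star B-C$, where the convolution is cyclic, and suppose that
\[
\sum_{z\notin Y}|R_z|\le2^{-\lambda}.
\]
Then all $R_y$ with $y\in Y$ can be computed deterministically, to within $2^{-6L}$, in time $\Os(N+(|Y|+L)\ell)$.
\end{lemma}

The algorithm works in rounds. Each round estimates most entries in $Y$, appends the estimates to $C$, and removes their positions from $Y$. We fix the following parameters at the start and keep them as $Y$ shrinks. Let $m$ be the least power of two with $m\ge\max\{32|Y|,8WL\}$, and put
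\[
D=m/L\ge8W,\qquad\Lambda=4\lambda,\qquad s=2\Lambda+6WL,\qquad\Phi=2^{28W^2L}.
\]
Note that $s=\Os(L)$ and $Ds=\Os(m)$. Sections~\ref{sec:cells}--\ref{sec:fast} describe one round. At its start we assume
\begin{equation}\label{eq:round}
\norm A_1\norm B_1+\norm C_1\le2^{7L}\qquad\text{and}\qquad\sum_{z\notin Y}|R_z|\le\varepsilon,\quad\text{where }\varepsilon\ge2^{-\lambda}.
\end{equation}

\subsection{Cells and Windows}\label{sec:cells}

Apply Theorem~\ref{thm:hash} to $Y$, $U=2^j$ and $m$. With the resulting $\sigma$, define the group homomorphism
\[
\theta\colon\Z_{2^j}\to\R/D\Z,\qquad\theta(z)=D\cdot(\sigma z\bmod2^j)/2^j .
\]
Write $\theta(z)=g(z)+\delta(z)$ with \emph{cell} $g(z)\in\Z_D$ and \emph{offset} $\delta(z)\in[0,1)$.

An element $y\in Y$ is \emph{crowded} if $\theta(y)$ is at distance less than $1/L$ from $\theta(y')$ for some other $y'\in Y$. The \emph{window} $Y_g$ of a cell $g$ consists of all $y\in Y$ with $\theta(y)$ at distance at most $W$ from the point $g$. The cell is \emph{overfull} if $|Y_g|>6WL$. Finally, $y$ is \emph{good} if it is not crowded and $g(y)$ is not overfull. After sorting $Y$ by $\theta$, a scan finds the good elements and the windows of all cells that are not overfull in time $\Os(m)$.

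\begin{lemma}[Most Elements are Good]\label{lem:good}
All but at most $16|Y|^2/m$ elements of $Y$ are good.
\end{lemma}
\begin{proof}
Let $c$ be the number of crowded elements. Since $DL=m$, Theorem~\ref{thm:hash} gives $c\le8|Y|^2/m$. A window contains at most $2WL+1\le3WL$ elements that are not crowded. So the window of an overfull cell contains more than $3WL$ crowded elements. Each element lies in at most $2W+1\le3W$ windows, and hence at most $c/L$ cells are overfull. Each cell contains at most $L$ elements that are not crowded. Altogether at most $2c$ elements are not good.
\end{proof}

\subsection{The Estimates}

For the analysis we expand $A\star B-C$ into \emph{atoms}. Each atom has a position, a weight, a cell and an offset.
\begin{itemize}
\item Entries $(a,\alpha)$ of $A$ and $(b,\beta)$ of $B$ give an atom with position $a+b$, weight $\alpha\beta$, cell $g(a)+g(b)\in\Z_D$ and offset $\delta(a)+\delta(b)$.
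\item An entry $(z,\gamma)$ of $C$ gives an atom with position $z$, weight $-\gamma$, cell $g(z)$ and offset $\delta(z)$.
\end{itemize}
All offsets lie in $[0,2)$, and cell plus offset equals $\theta(\text{position})$ modulo $D$. The weights of the atoms at position $z$ add up to $R_z$. By~\eqref{eq:round}, the absolute weights of all atoms add up to at most $2^{7L}$.

Fix a cell $g$ that is not overfull. For $z\in\Z_{2^j}$, let $t_z\in(-D/2,D/2]$ represent $\theta(z)-g$. Define a linear functional on polynomials $p$ of degree at most $s$ by
\[
\mathcal M(p)=\sum_{i=-W-1}^{W}\ \sum_{\text{atoms in cell }g+i}\text{weight}\cdot p(i+\text{offset}).
\]
For $x\in Y_g$ let
\[
\psi(t)=\Big(1-\frac{t^2}{4W^2}\Big)^{\Lambda},\qquad\varphi_x(t)=\psi(t)\prod_{y\in Y_g\setminus\{x\}}(t-t_y).
\]
The degree of $\varphi_x$ is at most $s$. If $x$ is good and $g(x)=g$, our estimate of $R_x$ is $\mathcal M(\varphi_x)/\varphi_x(t_x)$.

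\begin{lemma}[Good Elements are Recovered]\label{lem:estimate}
For good $x$ with $g(x)=g$ we have $|\varphi_x(t_x)|\ge1/\Phi$ and
\[
\Big|\frac{\mathcal M(\varphi_x)}{\varphi_x(t_x)}-R_x\Big|\le2\Phi\varepsilon .
\]
\end{lemma}
\begin{proof}
We first bound $\varphi_x$. We have $t_x\in[0,1)$, and $1-u\ge2^{-2u}$ for $0\le u\le\frac12$. Therefore
\[
\psi(t_x)\ge2^{-\Lambda/(2W^2)}=2^{-128WL}\ge2^{-16W^2L}.
\]
For $y\in Y_g\setminus\{x\}$ and $|t|\le2W$ we have $|t_x-t_y|\ge1/L$ and $|t-t_y|\le3W$. Also $(3WL)^{6WL}\le2^{12W^2L}$. This gives $|\varphi_x(t_x)|\ge1/\Phi$, and
\begin{equation}\label{eq:phi}
\Big|\frac{\varphi_x(t)}{\varphi_x(t_x)}\Big|\le
\begin{cases}\Phi&\text{if }|t|\le W,\\ (3/4)^\Lambda\,\Phi&\text{if }W<|t|\le2W.\end{cases}
\end{equation}

Next we determine which atoms occur in $\mathcal M$. If an atom with position $z$ occurs, then $i+\text{offset}$ lies in $[-W-1,W+2)\subseteq[-2W,2W]$. It is congruent to $t_z$ modulo $D\ge8W$, so it equals $t_z$. Conversely, take an atom whose position satisfies $|t_z|\le W$. Then $i=t_z-\text{offset}$ is an integer in $(-W-2,W]$, and the cell of the atom is $g+i$. So this atom occurs, and it does so exactly once.

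Thus for every $z$ with $|t_z|\le W$, \emph{all} atoms at position $z$ occur and are evaluated at the same point. Together they contribute $R_z\varphi_x(t_z)$. For $z\in Y\setminus\{x\}$ this is zero, since then $z\in Y_g$. After division by $\varphi_x(t_x)$, the position $x$ contributes $R_x$. By~\eqref{eq:round} and~\eqref{eq:phi}, the positions $z\notin Y$ with $|t_z|\le W$ contribute at most $\Phi\varepsilon$ in absolute value.

All other atoms that occur have $W<|t_z|\le2W$. Since $(3/4)^3<1/2$, they contribute at most
\[
2^{7L}(3/4)^\Lambda\Phi\le2^{7L-4\lambda/3}\Phi\le2^{-\lambda}\Phi\le\Phi\varepsilon.\qedhere
\]
\end{proof}

\subsection{Computing the Estimates}\label{sec:fast}

\begin{lemma}[Running Time of a Round]\label{lem:roundtime}
The estimates of all good elements can be computed to within $2^{-\lambda}$ in time $\Os(N+m\ell)$.
\end{lemma}
\begin{proof}
Earlier rounds have added at most $m$ entries to $C$. Finding $\sigma$, the good elements and the windows takes time $\Os(m\ell)$. The rest has three parts.

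\emph{Part 1: Moments of cells.} Group the entries of $A$ by cell. Applying Lemma~\ref{lem:power} to each cell, we compute
\[
\widehat A(Z,X)=\sum_{(a,\alpha)\in A}\alpha\,Z^{g(a)}\exp(\delta(a)X)\bmod X^{s+1},
\]
and likewise $\widehat B$ and $\widehat C$. This takes time $\Os(N+m+Ds)$. Then we compute
\[
\widehat A\widehat B-\widehat C\equiv\sum_{g\in\Z_D}Z^gQ_g(X)\pmod{Z^D-1,\ X^{s+1}}
\]
in time $\Os(Ds\log(Ds))=\Os(m\ell)$. By the definition of atoms, $Q_g$ is the sum of $\text{weight}\cdot\exp(\text{offset}\cdot X)$ over the atoms in cell $g$, truncated at degree $s$. Hence the functional of cell $g$ satisfies
\[
\sum_{r\le s}\mathcal M(t^r)\frac{X^r}{r!}\equiv\sum_{i=-W-1}^{W}\exp(iX)\,Q_{g+i}(X)\pmod{X^{s+1}}.
\]
This gives all values $\mathcal M(t^r)$ in time $\Os(s)$ per cell.

\emph{Part 2: Numerators.} Fix a cell $g$ that contains a good element. We use a transposed product tree~\cite{BLS03}. Build a balanced binary tree with leaf set $Y_g$. For a node $v$, let $|v|$ be the number of leaves below $v$, and let $P_v$ be the product of $t-t_y$ over these leaves. Let $P$ be the polynomial of the root. Compute all $P_v$ bottom-up, and compute $\psi$ by repeated squaring. Then compute top-down the numbers
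\[
M_{v,r}=\mathcal M\big(t^r\psi P/P_v\big),\qquad0\le r<|v|.
\]
Denote coefficients by $[t^h]$. If $v$ has parent $u$ and sibling $v'$, then
\[
M_{\mathrm{root},r}=\sum_h[t^h]\psi\cdot\mathcal M(t^{r+h}),\qquad M_{v,r}=\sum_{h=0}^{|v'|}[t^h]P_{v'}\cdot M_{u,r+h}.
\]
The indices are in range: $r+h\le s$ in the first sum and $r+h<|u|$ in the second. For each node, the sums for all $r$ are coefficients of one polynomial product with one factor reversed. The tree therefore costs $\Os(s)$. At the leaf $x$ we obtain $M_{x,0}=\mathcal M(\varphi_x)$.

\emph{Part 3: Denominators.} Let $\mathcal M'(p)=\sum_{y\in Y_g}p(t_y)$. Then $\mathcal M'(\varphi_x)=\varphi_x(t_x)$. We compute the values $\mathcal M'(t^r)$ by Lemma~\ref{lem:power} and repeat Part~2 with $\mathcal M'$.

The whole computation has $\Os(1)$ layers. Its values are bounded by $2^{\Os(L)}$: the weights total $2^{O(L)}$, all points and roots have absolute value at most $2W$, and all degrees in $t$ and $X$ are $O(s)$. So it is tame. The denominators of good elements have absolute value at least $1/\Phi=2^{-\Os(L)}$. Accuracy $2^{-\Os(L)}$ in numerators and denominators therefore gives the quotients to within $2^{-\lambda}$. We store them with $O(\lambda)$ fractional bits.
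\end{proof}

\subsection{Iterating}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
We run rounds until $Y$ is empty. As in the error correction loop of~\cite{BFN21}, the unresolved fraction is squared in each round. Let $n_i$ be the size of $Y$ after $i$ rounds and put $u_i=16n_i/m$. Then $u_0\le\frac12$, and Lemma~\ref{lem:good} gives $u_{i+1}\le u_i^2$. Since $m\le2^{2L}$, the set is empty after at most $W+1$ rounds. The running time follows from Lemma~\ref{lem:roundtime} and $m=\Os(|Y|+L)$.

For the accuracy, put $\varepsilon_i=2^{-\lambda+29iW^2L}$. For $i\le W+1\le2W$ we have
\[
\varepsilon_i\le2^{-64W^3L+58W^3L}\le2^{-6L}.
\]
We claim that~\eqref{eq:round} holds after $i$ rounds with $\varepsilon=\varepsilon_i$. This is true for $i=0$. In the next round each estimate has error at most $2\Phi\varepsilon_i+2^{-\lambda}\le3\Phi\varepsilon_i$. Appending an estimate to $C$ replaces the corresponding entry of $R$ by this error. There are at most $2^L$ estimates, so the new mass outside $Y$ is at most
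\[
(1+3\cdot2^L\Phi)\,\varepsilon_i\le\varepsilon_{i+1}.
\]
In particular, the errors of all estimates so far add up to at most $\varepsilon_{i+1}\le1$. The original $R$ has norm at most $2^{6L}+2^{3L}$. Hence $\norm A_1\norm B_1+\norm C_1\le2(2^{6L}+2^{3L})+1\le2^{7L}$, which proves the claim. After the last round, the errors of all estimates add up to at most $2^{-6L}$.
\end{proof}

\section{Finding the Support}\label{sec:support}

We return to the nonnegative input vectors $A,B$. Let $F=A\star B$ and $S=\supp(F)$. Then $|S|=k$, $S\subseteq[2^\ell]$ and $\norm F_1\le2^{2L}$.

The recursion is shown in Algorithm~\ref{alg:refine}. A call $\textsc{Refine}(i,j,C,Y)$ with $0\le i<j\le\ell$ is \emph{valid} if there is a set $T\subseteq S$ such that
\begin{enumerate}
\item[(a)] $C$ is a list of at most $k-|T|$ entries with positive integer weights,
\item[(b)] $(F-C)\bmod2^j=F|_T\bmod2^j$, and
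\item[(c)] $Y=T\bmod2^i$.
\end{enumerate}
The set $T$ is used only in the analysis. The call must return the nonnegative integer vector $R=F|_T\bmod2^j$. Conditions (a) and (b) imply $\norm C_1\le2^{2L}$. The call $\textsc{Refine}(0,\ell,\emptyset,\{0\})$ is valid with $T=S$, and its result is $F$.

\begin{algorithm}[t]
\caption{$\textsc{Refine}(i,j,C,Y)$}\label{alg:refine}
\begin{algorithmic}[1]
\If{$j=i+1$}
  \State Apply Lemma~\ref{lem:query} to $A,B,C$ modulo $2^j$ and the set $Y+\{0,2^i\}$
  \State Round the results to integers and \Return those that are nonzero
\EndIf
\State Find the simple classes in $Y$ and the list $E$ of their entries (Lemma~\ref{lem:simple})
\State Let $Y'$ be the set of the other classes, and let $C'$ be the concatenation of $C$ and $E$
\If{$Y'=\emptyset$} \Return $E$ \EndIf
\State $h\gets\lfloor(i+j)/2\rfloor$
\State $R'\gets\textsc{Refine}(i,h,C',Y')$
\State $R''\gets\textsc{Refine}(h,j,C',\supp(R'))$
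\State \Return the concatenation of $E$ and $R''$
\end{algorithmic}
\end{algorithm}

\subsection{Simple Classes}

In a valid call, we say that $y\in Y$ is \emph{simple} if exactly one $x\in\supp(R)$ satisfies $x\equiv y\pmod{2^i}$. The pair $(x,R_x)$, with $x\in[2^j]$, is the \emph{entry} of this class.

With each position $z$ in $A$, $B$ or $C$ we store a \emph{phase table}. It holds the numbers $\e(z/2^r)$ for $1\le r\le\ell$, to within $2^{-\lambda-3L}$. To build it, multiply at most $\ell$ precomputed constants to get $\e(z/2^\ell)$, and then square repeatedly. Errors grow by a factor $2^{O(\ell)}$, so $\Os(L)$ bits suffice and the time is $\Os(\ell)$. A table is built only once, when its list entry is created.

\begin{lemma}[Testing Simple Classes]\label{lem:simple}
In a valid call, the simple classes and their entries can be found in time $\Os(k+(|Y|+L)\ell)$.
\end{lemma}
\begin{proof}
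For $y\in\Z_{2^i}$ define
\[
\mu_y=\sum_{x\equiv y}R_x,\qquad\tau_y=\sum_{x\equiv y}R_x\,\e(x/2^j),
\]
where $x\in\Z_{2^j}$ and the congruences are modulo $2^i$. Both vectors vanish outside $Y$. We get $\mu$ exactly by applying Lemma~\ref{lem:query} modulo $2^i$ and rounding.

For $\tau$, multiply the weight at each position $z$ of $A$, $B$ and $C$ by $\e(z/2^j)$, and then reduce the positions modulo $2^i$. Since $z\mapsto\e(z/2^j)$ is a character, the vector $A\star B-C$ formed from these lists is exactly $\tau$. Using the phase tables in place of the exact phases changes this vector by at most $4\cdot2^{2L}\cdot2^{-\lambda-3L}\le2^{-\lambda}$ in norm. So Lemma~\ref{lem:query} applies. It yields values $\widetilde\tau_y$ with
\[
|\widetilde\tau_y-\tau_y|\le2^{-6L}+2^{-\lambda}\le2^{-5L}.
\]

Now consider
\[
\mu_y^2-|\tau_y|^2=\sum_{x,x'\equiv y}2R_xR_{x'}\sin^2\frac{\pi(x-x')}{2^j}.
\]
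This is zero if $y$ is simple. Otherwise it is at least $16\cdot2^{-2L}$. Indeed, all terms are nonnegative, nonzero entries of $R$ are at least $1$, and $|\sin(\pi d/2^j)|\ge2/2^j$ for $d\not\equiv0\pmod{2^j}$. Since $|\tau_y|\le2^{2L}$, replacing $\tau_y$ by $\widetilde\tau_y$ changes the expression by at most $2^{2-3L}$. Hence $y$ is simple if and only if $\mu_y^2-|\widetilde\tau_y|^2<2^{-2L}$.

If $y$ is simple with entry $(x,R_x)$, then $R_x=\mu_y$, and $\widetilde\tau_y/\mu_y$ is within $2^{-5L}$ of $\e(x/2^j)$. Each squaring increases the error by a factor of at most $3$. Repeated squaring therefore gives all $\e(x/2^r)$, $1\le r\le j$, to within $1/100$. From each we get $x/2^r$ modulo $1$ to within $1/10$, using a table of constant size. Given $x\bmod2^{r-1}$, there are two candidates for $x/2^r$ modulo $1$, at distance $1/2$ from each other. So we can read off the bits of $x$ in increasing order, in total time $\Os(\ell)$.
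\end{proof}

\subsection{Analysis of the Recursion}

\begin{lemma}[Correctness of Algorithm~\ref{alg:refine}]\label{lem:correct}
A valid call makes only valid recursive calls and returns $R$.
\end{lemma}
\begin{proof}
We use induction on $j-i$. If $j=i+1$, then $\supp(R)\subseteq Y+\{0,2^i\}$, and the set query returns $R$.

Otherwise, let $T'$ consist of the elements of $T$ whose class is not simple. Each simple class removes at least one element from $T$ and adds one entry to $C$, so $C'$ and $T'$ satisfy~(a). Moreover,
\[
R=E+(F|_{T'}\bmod2^j),\qquad(F-C')\bmod2^j=F|_{T'}\bmod2^j,\qquad Y'=T'\bmod2^i .
\]
If $Y'$ is empty we are done. The middle identity also holds modulo $2^h$, so the first recursive call is valid with the set $T'$. It returns $R'=F|_{T'}\bmod2^h$. By nonnegativity $\supp(R')=T'\bmod2^h$. Thus the second call is valid with $T'$ as well, and it returns $F|_{T'}\bmod2^j$. The support of this vector is disjoint from that of $E$.
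\end{proof}

\begin{lemma}[Few Classes are Examined]\label{lem:classes}
The execution of $\textsc{Refine}(0,\ell,\emptyset,\{0\})$ consists of fewer than $2\ell$ calls. The sizes of their sets $Y$ add up to at most $1+3k\lceil\log\ell\rceil$.
\end{lemma}
\begin{proof}
The intervals $[i,j]$ form a binary tree with at most $\ell$ leaves and depth at most $\lceil\log\ell\rceil$. To each call assign the number
\[
b=|T\bmod2^j|-|T\bmod2^i|\ge0 .
\]
At the root $b=k-1$. Consider a call that recurses. Removing a simple class lowers both terms by one, so $b=|T'\bmod2^j|-|T'\bmod2^i|$. Both children use the set $T'$, so their numbers add up to $b$. It follows that the numbers at any one depth add up to less than $k$.

No class of $T'$ is simple, so $|T'\bmod2^j|\ge2|T'\bmod2^i|$. This gives
\[
|T'\bmod2^i|\le b,\qquad|T'\bmod2^h|\le|T'\bmod2^j|\le2b .
\]
The sets passed to the two children therefore have total size at most $3b$. Summing over all depths proves the claim.
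\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the phase tables of $A$ and $B$ in time $\Os(k\ell)$, and run $\textsc{Refine}(0,\ell,\emptyset,\{0\})$. By Lemma~\ref{lem:correct} it returns $A\star B$. Apart from its recursive calls, a call takes time $\Os(k+(|Y|+L)\ell)$ by Lemmas~\ref{lem:query} and~\ref{lem:simple}. This includes the phase tables of the at most $|Y|$ new entries; existing tables are passed by pointer. By Lemma~\ref{lem:classes}, the total time is
\[
\Os\big(\ell k+(k\log\ell+\ell L)\,\ell\big)+L^{O(1)}=\Os(k\log n)+L^{O(1)}.
\]
The algorithm never refers to the value of $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Apply Theorem~\ref{thm:main} to the indicator vectors of the two supports to obtain $Y=\supp(A)+\supp(B)$. Then apply Lemma~\ref{lem:query} with $j=\ell$ and $C$ empty, and round.
\end{proof}

\section{Deterministic Multiply-Shift Hashing}\label{sec:hash}

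We now prove Theorem~\ref{thm:hash}. This section uses only integer arithmetic and does not depend on Sections~\ref{sec:query} and~\ref{sec:support}. Let $U=2^j$. If $m\le8$ the claim is trivial. If $m\ge U$, then $\sigma=1$ has no close pairs. So assume $16\le m<U$ and put $H=U/m$. It suffices to find an odd $\sigma$ for which at most $8|X|^2/m$ pairs have $\sigma(y-x)$ congruent modulo $U$ to an integer in $[-H,H)$.

\subsection{Conditional Expectations}

Let $1\le t\le j$, let $\sigma_t\in[2^t]$ be odd, and let $h\le2H$ be a positive integer. Choose $\sigma\in[U]$ uniformly subject to $\sigma\equiv\sigma_t\pmod{2^t}$. Let $P_t(\sigma_t,h)$ be the expected number of ordered pairs $x\ne y$ in $X$ for which $\sigma(y-x)$ is congruent modulo $U$ to an integer in $[-h,h)$.

For a pair $x\ne y$, let $2^\nu$ be the largest power of two dividing $y-x$, and put $e=\min\{j,t+\nu\}$. Modulo $U$, the product $\sigma(y-x)$ is uniform among the $2^{j-e}$ residues congruent to $\sigma_t(y-x)$ modulo $2^e$. Since $2h\le U$, it follows that
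\begin{equation}\label{eq:P}
P_t(\sigma_t,h)=\sum_{x\ne y}2^{e-j}\cdot\#\big\{z\in[\sigma_tx-h,\ \sigma_tx+h):z\equiv\sigma_ty\pmod{2^e}\big\}.
\end{equation}

\begin{lemma}[Initial Value]\label{lem:initial}
$P_1(1,h)\le8|X|^2/m$.
\end{lemma}
\begin{proof}
Here $e=\nu+1$, and the count in~\eqref{eq:P} is the number of odd multiples of $2^\nu$ in $[-h,h)$. This is $0$ if $h<2^\nu$, and at most $h/2^\nu+1\le2h/2^\nu$ otherwise. Each pair thus contributes at most $4h/U\le8/m$.
\end{proof}

We evaluate~\eqref{eq:P} with rounded intervals. Let $G$ be the largest power of two with $G\le\max\{1,H/j\}$, and define the thresholds
\[
h_t=H+(j-t)(G-1).
\]
Then $H=h_j\le\dots\le h_1\le2H$ and $H/G<2j$. For $t\ge2$, let $I_x$ be the smallest half-open interval that contains $[\sigma_tx-h_t,\sigma_tx+h_t)$ and whose endpoints are multiples of $G$. Define
\[
\widetilde P_t(\sigma_t)=\sum_{x\ne y}2^{e-j}\cdot\#\big\{z\in I_x:z\equiv\sigma_ty\pmod{2^e}\big\}.
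\]
Rounding moves each endpoint by at most $G-1=h_{t-1}-h_t$. Therefore
\begin{equation}\label{eq:sandwich}
P_t(\sigma_t,h_t)\le\widetilde P_t(\sigma_t)\le P_t(\sigma_t,h_{t-1}).
\end{equation}

\subsection{Evaluation by Sorting}

\begin{lemma}[Evaluating the Estimator]\label{lem:eval}
The value $\widetilde P_t(\sigma_t)$ can be computed exactly in time $O(|X|\log^2j)$.
\end{lemma}
\begin{proof}
Each $I_x$ has length at most $4H<8jG$. Partition it into maximal dyadic blocks $[u,u+2^g)$ with $2^g\mid u$. The block lengths lie between $G$ and $4H<U$, so $g$ takes $O(\log j)$ values. Each $I_x$ has at most two blocks of each length. It suffices to compute the contribution of the blocks of one length $2^g$ in time $O(|X|\log j)$.

For $y\in X$ put $v_y=2^g\lfloor\sigma_ty/2^g\rfloor$. Consider a block $[u,u+2^g)$ of $I_x$ and an element $y\ne x$. We count the integers in the block that are congruent to $\sigma_ty$ modulo $2^e$.
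\begin{itemize}
\item If $e>g$, there is one such integer when $u\equiv v_y\pmod{2^e}$, and none otherwise.
\item If $e\le g$, there are $2^{g-e}$ of them, and $u\equiv v_y\pmod{2^e}$ holds automatically.
\end{itemize}
In both cases the contribution to $\widetilde P_t$ is $2^{\max\{e,g\}-j}$ if $u\equiv v_y\pmod{2^e}$, and zero otherwise. Reduce $u$ and $v_y$ modulo $U$ to lie in $[U]$. The condition is then equivalent to $u\equiv v_y\pmod{2^{t+\nu}}$.

For $x,u\in[U]$, let $x^{(r)}$ and $u^{(r)}$ be the bits of value $2^r$, which are zero for $r\ge j$. Define the string
\[
w(x,u)=u^{(0)}\cdots u^{(t-1)}\ \ x^{(0)}u^{(t)}\ \ x^{(1)}u^{(t+1)}\ \cdots\ x^{(j-1)}u^{(t+j-1)}.
\]
Let $0\le\nu<j$. The longest common prefix of $w(x,u)$ and $w(y,v_y)$ has length exactly $t+2\nu$ if and only if two conditions hold: the lowest bit in which $x$ and $y$ differ is bit $\nu$, and $u\equiv v_y\pmod{2^{t+\nu}}$. Pairs with $x=y$ never have such a prefix length.

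Form a red string $w(x,u)$ for each block and a blue string $w(y,v_y)$ for each $y\in X$. Sort these $O(|X|)$ strings and build their compacted trie, keeping multiplicities. Consider a branching node at string depth $t+2\nu$. If its two subtrees contain $r_0,r_1$ red and $b_0,b_1$ blue strings, then $r_0b_1+r_1b_0$ red--blue pairs separate at this node. Each of them contributes $2^{\max\{e,g\}-j}$, where $e=\min\{j,t+\nu\}$. Summing over these nodes gives the desired value. After scaling by $U$, all numbers are integers of $O(j)$ bits.

Reversing and interleaving bits, and finding the first difference of two strings, take time $O(\log j)$ with the usual masks and shifts. Sorting takes time $O(|X|\log\log|X|)=O(|X|\log j)$ by~\cite{Han04}. The trie is built with a stack, in linear time, from the common prefix lengths of adjacent strings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
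Start with $\sigma_1=1$. For $t=2,\dots,j$, choose $\sigma_t\in\{\sigma_{t-1},\,\sigma_{t-1}+2^{t-1}\}$ to minimize $\widetilde P_t$. The average of $P_t(\cdot,h_{t-1})$ over these two candidates is $P_{t-1}(\sigma_{t-1},h_{t-1})$. By~\eqref{eq:sandwich},
\[
P_t(\sigma_t,h_t)\le\widetilde P_t(\sigma_t)\le P_{t-1}(\sigma_{t-1},h_{t-1}).
\]
With Lemma~\ref{lem:initial} we get $P_j(\sigma_j,H)\le8|X|^2/m$. At $t=j$ no randomness is left, so $\sigma=\sigma_j$ is as required. The $O(j)$ evaluations take time $O(|X|j\log^2j)$. The additive term in the theorem pays for masks and other constants that do not depend on $X$. In Section~\ref{sec:query} these belong to the one-time precomputation.
\end{proof}

\section{A Lower Bound on the Number of Passes}\label{sec:barrier}

Our algorithm hashes its input $\Os(\log n)$ times. We show that this is close to necessary in a simple model of hashing-based recovery. A \emph{pass} chooses a partition of $[n]$ into buckets and, for each bucket, some real linear functionals that depend only on the coordinates in that bucket. It learns their values on an unknown vector. Each pass may depend on all earlier answers. The model ignores the product structure of $A\star B$ and the integrality of its entries, so the result is not a lower bound on the Word RAM.

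\begin{proposition}\label{prop:passes}
Let $r\ge1$, $q=\lfloor k/(r+1)^2\rfloor\ge1$ and $M\ge q$. Suppose that a deterministic procedure determines every $F\in\R_{\ge0}^n$ with $\norm F_0\le k$ in $r$ passes. Suppose also that each pass uses at most $q$ functionals per bucket and at most $M$ in total. Then $n\le k\,(3M/q)^r$.
\end{proposition}

For example, let $M\le k\polylog n$, and let each bucket get at most $k/\log^3n$ functionals. Then $r=\Omega(\log(n/k)/\log\log n)$.

\begin{proof}
We use Carath\'eodory's theorem for cones. Given $d$ linear functionals and a nonnegative vector, it provides a nonnegative vector with the same $d$ values, supported on at most $d$ of the original positions.

An adversary maintains sets $[n]=Z_0\supseteq Z_1\supseteq\cdots$ and nonnegative vectors $F^i$, starting from the all-ones vector $F^0$. The vector $F^i$ equals $1$ on $Z_i$ and agrees with the answers to the first $i$ passes. Each of these passes has at most $q$ functionals that involve coordinates in $Z_i$.

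In pass $i$, merge buckets into groups for as long as two groups together have at most $q$ functionals. At most $2M/q+1\le3M/q$ groups remain. Let $Z_i$ be the largest intersection of a group with $Z_{i-1}$. At most $(i-1)q$ functionals of earlier passes involve $Z_{i-1}$. So we can replace the ones on $Z_{i-1}\setminus Z_i$ by at most $(i-1)q$ positive entries without changing any earlier answer. Let $F^i$ be the result, and answer pass $i$ according to $F^i$.

Suppose that $|Z_r|>rq$, and choose $Z\subseteq Z_r$ of size $rq+1$. Replace the ones on $Z_r\setminus Z$ by at most $rq$ entries in the same way. The resulting vector agrees with all answers, and its support has size at most
\[
q\,r(r-1)/2+2rq+1\le q(r+1)^2\le k .
\]
At most $rq$ functionals involve $Z$, so some nonzero vector supported on $Z$ lies in the kernel of all functionals. Adding a small multiple of it gives a second nonnegative $k$-sparse vector with the same answers. This is a contradiction. Hence $n\,(q/(3M))^r\le|Z_r|\le rq\le k$.
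\end{proof}

\end{document}
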